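\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\ytableausetup{centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\SYRT}{\mathrm{SYRT}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Tbar}{\overline{T}}

\begin{document}

\title[Indecomposability of Young row-strict modules]{A short proof of the
indecomposability classification for Young row-strict $0$-Hecke modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


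\begin{abstract}
We give a short, elementary proof of the theorem of Bardwell and Searles that
the $0$-Hecke module for a Young row-strict quasisymmetric Schur function is
indecomposable exactly when the indexing composition is simple. The proof uses
an explicit element of the $0$-Hecke algebra that projects the module onto the
line spanned by one tableau.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schur functions} encode the irreducible representations of the
symmetric groups, and several of their analogues in the algebra $\QSym$ of
quasisymmetric functions encode representations of \emph{$0$-Hecke algebras}.
The link is the \emph{quasisymmetric characteristic} \cite{DKLT}, which assigns
a quasisymmetric function to each finite-dimensional $0$-Hecke module. Modules
spanned by tableaux realize the dual immaculate functions \cite{BBSSZ}, the
quasisymmetric Schur functions \cite{TvW} and the extended Schur functions
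\cite{Searles} in this way. Bardwell and Searles \cite{BS} constructed such
modules $\bR_\alpha$ for the \emph{Young row-strict quasisymmetric Schur
functions} of Mason and Niese \cite{MN}. Their main theorem
\cite[Theorem 4.1]{BS} is that $\bR_\alpha$ is indecomposable if and only if
the composition $\alpha$ is \emph{simple}.

The main difficulty is to show that a certain summand $\bR_\alpha^{E_0}$ is
indecomposable. The proof in \cite{BS} shows that this summand is generated by
a unique \emph{source tableau}, constructs that tableau by cutting the diagram
into threads, and controls its image under an endomorphism by a technique of
K\"onig \cite{Koenig}. Later, Jung, Kim, Lee and Oh \cite{JKLO} identified
$\bR_\alpha$ with a twisted dual of a module of Tewari and van Willigenburg.
The classification can then be imported from \cite[Theorem 7.8]{TvW}, whose
proof rests on the theory of source tableaux for those modules. Together with
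\cite{Koenig}, this duality also handles the other summands of $\bR_\alpha$,
which we do not consider. It can also be combined with the surjections from
projective indecomposable modules found by Choi, Kim, Nam and Oh \cite{CKNO},
to deduce that $\bR_\alpha^{E_0}$ has simple socle. Simple socles are used in
the same way for related modules in \cite{BS2}, where they come from
self-injectivity of the $0$-Hecke algebra.

In this paper, we prove the classification directly from the definitions,
without source tableaux, duality or projective modules. Let $\Tbar$ be the
tableau obtained by numbering the cells row by row. A product of operators
$1-\pi_j$ fixes $\Tbar$ and annihilates every other tableau. On the other hand,
every nonzero submodule of $\bR_\alpha^{E_0}$ has a vector in which $\Tbar$
occurs. Hence all of these submodules contain $\Tbar$, and no two of them can
be complementary. We also replace the induction on removable cells, used in
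\cite{BS} to characterize simple compositions, by the choice of one extremal
inversion. The results are those of the papers cited above; our contribution is
the proof.

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:modules} we
construct $\bR_\alpha$, so that no result of \cite{BS} has to be assumed, and
determine when $\bR_\alpha=\bR_\alpha^{E_0}$. In
Section~\ref{sec:indecomposability} we prove the classification, and recover
the stronger fact from \cite{BS} that $\bR_\alpha^{E_0}$ has only scalar
endomorphisms for every $\alpha$.

\section{Background}\label{sec:background}

\subsection{Quasisymmetric functions}

Throughout, $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a \emph{composition} of
$n\ge 1$, that is, a sequence of positive integers with sum $n$. Its
\emph{diagram} is
\[D(\alpha)=\{(c,r) : 1\le r\le \ell,\ 1\le c\le \alpha_r\}.\]
The cell $(c,r)$ lies in column $c$ and row $r$, and row $1$ is drawn at the
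bottom. A \emph{filling} is a bijection $T:D(\alpha)\to\{1,\ldots,n\}$. We set
$T(c,r)=\infty$ for $(c,r)\notin D(\alpha)$, and write $\col_T(i)$ for the
column containing the entry $i$. The \emph{descent set} of a filling is
\[\Des(T)=\{i<n : \col_T(i)<\col_T(i+1)\}.\]

Following \cite{MN}, a filling $T$ is a \emph{standard Young row-strict
composition tableau}, or simply a \emph{tableau}, if
\begin{enumerate}
\item[(R1)] each row increases from left to right;
\item[(R2)] the first column increases upwards;
\item[(R3)] for all cells $(c,r)$ and $(c+1,r')$ of $D(\alpha)$ with $r'<r$,
\[T(c,r)<T(c+1,r') \quad\Longrightarrow\quad T(c+1,r)<T(c+1,r').\]
\end{enumerate}
Let $\SYRT(\alpha)$ be the set of these tableaux.

For $S\subseteq\{1,\ldots,n-1\}$, the \emph{fundamental quasisymmetric
function} $F_S$ \cite{Gessel} is the sum of the monomials
$x_{i_1}\cdots x_{i_n}$ with $i_1\le\cdots\le i_n$ and $i_j<i_{j+1}$ for all
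$j\in S$. The Young row-strict quasisymmetric Schur function is
\[\R_\alpha=\sum_{T\in\SYRT(\alpha)}F_{\Des(T)}.\]

\begin{example}\label{ex:tableaux}
There are five tableaux of shape $(3,3)$, with the following descent sets.
\[\begin{array}{ccccc}
T_1 & T_2 & T_3 & T_4 & T_5\\[2pt]
\ytableaushort{456,123} & \ytableaushort{356,124} & \ytableaushort{345,126} &
\ytableaushort{234,156} & \ytableaushort{235,146}\\[16pt]
\{1,2,4,5\} & \{1,3,5\} & \{1,3,4\} & \{2,3,5\} & \{2,4\}
\end{array}\]
\end{example}

\subsection{$0$-Hecke algebras}

The \emph{$0$-Hecke algebra} $H_n(0)$ is generated over $\C$ by
$\pi_1,\ldots,\pi_{n-1}$, with relations
\[\pi_i^2=\pi_i,\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad
\pi_i\pi_j=\pi_j\pi_i\ \text{ if } |i-j|\ge 2.\]
For $S\subseteq\{1,\ldots,n-1\}$, let $\mathbf{F}_S$ be the one-dimensional
module on which $\pi_i$ acts as $0$ for $i\in S$ and as $1$ for $i\notin S$.
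Every irreducible module is isomorphic to some $\mathbf{F}_S$ \cite{Norton}.
The quasisymmetric characteristic \cite{DKLT} of a module $M$ with composition
factors $\mathbf{F}_{S_1},\ldots,\mathbf{F}_{S_m}$ is
$ch([M])=F_{S_1}+\cdots+F_{S_m}$. The classification of indecomposability will
use only the defining relations.

\section{Modules for Young row-strict quasisymmetric Schur
functions}\label{sec:modules}

This section gives short proofs of the facts from \cite[Section 3]{BS} that we
need.

\subsection{The $0$-Hecke action}

Let $\bR_\alpha$ be the complex vector space with basis $\SYRT(\alpha)$, and
let $s_i(T)$ denote the filling $T$ with $i$ and $i+1$ interchanged. As in
\cite{BS}, for $T\in\SYRT(\alpha)$ and $1\le i<n$ set
\[\pi_i(T)=\begin{cases}
T & \text{if } i\notin\Des(T),\\
0 & \text{if $i+1$ is the right-hand neighbor of $i$ in its row},\\
s_i(T) & \text{otherwise}.
\end{cases}\]
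We also use the statistic $d(T)=\sum_{k=1}^n k\cdot\col_T(k)$.

\begin{lemma}\label{lem:swap}
Let $T\in\SYRT(\alpha)$ and suppose $\pi_i(T)=s_i(T)$. Then
$s_i(T)\in\SYRT(\alpha)$, each column has the same relative order in $s_i(T)$
as in $T$, and $d(s_i(T))<d(T)$.
\end{lemma}

\begin{proof}
The cells containing $i$ and $i+1$ lie in different columns and, by (R1), in
different rows. They are the only two cells whose entries change relative
order, and after the swap the one further left has the larger entry. Thus the
relative order within every row and column is unchanged. This preserves (R1),
(R2) and the conclusion of each instance of (R3), while no hypothesis of (R3)
changes from false to true. Finally,
$d(T)-d(s_i(T))=\col_T(i+1)-\col_T(i)>0$.
\end{proof}

We check the relations using the classical action of $H_n(0)$ on words by
sorting. A similar passage to a quotient of a module of words appears in
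\cite{BBSSZ}.

\begin{theorem}\label{thm:action}
The operators $\pi_i$ make $\bR_\alpha$ an $H_n(0)$-module, and
$ch([\bR_\alpha])=\R_\alpha$.
\end{theorem}

\begin{proof}
Let $V$ have as basis all fillings of $D(\alpha)$. Define $p_i(T)=s_i(T)$ if
$i\in\Des(T)$, and $p_i(T)=T$ otherwise. View a filling as the list of cells
$T^{-1}(1),\ldots,T^{-1}(n)$. Then $p_i$ sorts the terms in positions $i,i+1$
by weakly decreasing column, keeping tied terms in their original order. Both
$p_ip_{i+1}p_i$ and $p_{i+1}p_ip_{i+1}$ sort the terms in positions
$i,i+1,i+2$ in this manner, so they are equal. Clearly $p_i^2=p_i$, and $p_i$
commutes with $p_j$ for $|i-j|\ge2$. Hence $V$ is an $H_n(0)$-module.

If one cell is left of another and has the larger entry, this remains so after
applying $p_i$. Therefore the fillings that violate (R1) span a submodule $W$.
For $T\in\SYRT(\alpha)$ we have $p_i(T)\equiv\pi_i(T)$ modulo $W$. By
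Lemma~\ref{lem:swap}, this identifies $\bR_\alpha$ with a submodule of $V/W$.

Now list the tableaux as $U_1,\ldots,U_m$ with $d$ weakly increasing. By
Lemma~\ref{lem:swap}, the span of $U_1,\ldots,U_j$ is a submodule for each $j$,
and its quotient by the span of $U_1,\ldots,U_{j-1}$ is
$\mathbf{F}_{\Des(U_j)}$. Summing over $j$ gives the characteristic.
\end{proof}

\subsection{Direct sum decomposition}

Let $E_0\subseteq\SYRT(\alpha)$ consist of the tableaux in which every column
increases upwards. Let $\bR_\alpha^{E_0}$ be the span of $E_0$, and
$\bR'_\alpha$ the span of the remaining tableaux. Both are submodules by
Lemma~\ref{lem:swap}, so
\begin{equation}\label{eq:sum}
\bR_\alpha=\bR_\alpha^{E_0}\oplus\bR'_\alpha.
\end{equation}
Let $\Tbar$ be the filling that numbers the cells row by row, starting with the
bottom row and moving from left to right in each row. It satisfies (R1), its
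columns increase upwards, and the hypothesis of (R3) never holds in it. Hence
$\Tbar\in E_0$, and $\bR_\alpha^{E_0}\neq0$. In Example~\ref{ex:tableaux},
$\Tbar=T_1$ and $E_0=\{T_1,T_2\}$.

\subsection{Simple compositions}

The composition $\alpha$ is \emph{simple} \cite{BS,TvW} if, for all $i<j$ with
$\alpha_j\ge\alpha_i\ge2$, some $k$ with $i<k<j$ has $\alpha_k=\alpha_i-1$. (In
\cite{BS} the range is $i\le k\le j$, which is equivalent, as neither endpoint
can qualify.)

\begin{proposition}\label{prop:simple}
We have $\SYRT(\alpha)=E_0$ if and only if $\alpha$ is simple.
\end{proposition}

\begin{proof}
Suppose $\alpha$ is simple and some tableau $T$ is not in $E_0$. Then $T$ has
an \emph{inversion}: a pair of cells $(c,i)$, $(c,j)$ of $D(\alpha)$ with $i<j$
and $T(c,i)>T(c,j)$. Choose one with $i$ maximal and, subject to this, with $c$
maximal. By (R2), $c\ge2$. If $c<\alpha_i$, then $T(c,j)<T(c,i)<T(c+1,i)$, so
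(R3) gives $T(c+1,j)<T(c+1,i)$, an inversion further right. Hence $c=\alpha_i$,
and $\alpha_j\ge\alpha_i\ge2$. By simplicity, $\alpha_k=c-1$ for some $k$ with
$i<k<j$. Since $T(c,k)=\infty$, condition (R3) for the cells $(c-1,k)$ and
$(c,i)$ forces the first inequality in
\[T(c-1,k)>T(c,i)>T(c,j)>T(c-1,j).\]
So $(c-1,k)$, $(c-1,j)$ is an inversion, contradicting the maximality of $i$.

For the converse we make the construction of \cite{BS} explicit. Suppose the
pair $i<j$ violates simplicity, and let $\kappa=(\alpha_i,i)$. Form $T$ by
numbering the cells in the same order as for $\Tbar$, except that $\kappa$ is
postponed until just after row $j$. As $\kappa$ ends its row and is not in the
first column, (R1) and (R2) hold. The hypothesis of (R3) can hold only when
$(c+1,r')=\kappa$ and $i<r\le j$. In that case $\alpha_r\ge c=\alpha_i-1$, and
equality is excluded by the choice of $i$ and $j$. Thus $(c+1,r)$ is a cell,
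and it is numbered before $\kappa$, as (R3) requires. So $T$ is a tableau, and
$T\notin E_0$ because $T(\alpha_i,i)>T(\alpha_i,j)$.
\end{proof}

For $\alpha=(3,3)$, this construction produces the tableau $T_3$ of
Example~\ref{ex:tableaux}.

\section{Classification of indecomposability}\label{sec:indecomposability}

We now prove the main theorem of \cite{BS}.

\begin{theorem}\label{thm:main}
For every composition $\alpha$ of $n$, the $H_n(0)$-module $\bR_\alpha$ is
indecomposable if and only if $\alpha$ is simple.
\end{theorem}

In view of \eqref{eq:sum} and Proposition~\ref{prop:simple}, what remains is
the indecomposability of $\bR_\alpha^{E_0}$. The next two lemmas establish it
for arbitrary $\alpha$.

\subsection{Projection onto $\Tbar$}

Let $j_1<\cdots<j_m$ be the entries of $\Tbar$ that do not end a row, and
define
\[e=(1-\pi_{j_m})\cdots(1-\pi_{j_2})(1-\pi_{j_1})\in H_n(0),\]
with $e=1$ if $m=0$. Note that the factors are applied in increasing order of
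index.

\begin{lemma}\label{lem:projection}
We have $e(\Tbar)=\Tbar$, and $e(T)=0$ for every other $T\in\SYRT(\alpha)$.
\end{lemma}

\begin{proof}
If $j\in\{j_1,\ldots,j_m\}$ and the entries $j,j+1$ occupy the same cells in
$T$ as in $\Tbar$, then $\pi_j(T)=0$, so $1-\pi_j$ fixes $T$. In particular
$e(\Tbar)=\Tbar$.

Let $T\ne\Tbar$, and let $k+1$ be the least entry placed differently in $T$ and
$\Tbar$. Here $k\ge1$, since $1$ always occupies $(1,1)$. If $k$ lies in row
$r$, then $1,\ldots,k$ fill the rows below $r$ and an initial segment of row
$r$. By (R1) and (R2), the only possible positions for $k+1$ are the next cell
of row $r$ and the first cell of row $r+1$. As the two tableaux differ at
$k+1$, both cells exist; $\Tbar$ uses the former and $T$ the latter. Hence
$k\in\{j_1,\ldots,j_m\}$ and $\pi_k(T)=T$. The factors of $e$ with index less
than $k$ fix $T$, and the next factor $1-\pi_k$ annihilates it.
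\end{proof}

\begin{example}
For $\alpha=(3,3)$ we have $e=(1-\pi_5)(1-\pi_4)(1-\pi_2)(1-\pi_1)$. In
Example~\ref{ex:tableaux}, the factor $1-\pi_1$ annihilates $T_4$ and $T_5$ and
fixes the others. Then $1-\pi_2$ annihilates $T_2$ and $T_3$. All four factors
fix $T_1$.
\end{example}

\begin{remark}
The idea of distinguishing the row-by-row filling from all other tableaux by
its descents comes from \cite{BBSSZ}, and is also used in \cite{TvW,Searles};
Lemma~\ref{lem:projection} puts it in operator form. In those papers the
filling generates the module. Here it generally does not, and the actual
generator need not be distinguished in this way, which is the obstacle faced in
\cite{BS}. The next lemma makes a generator unnecessary.
\end{remark}

\subsection{Proof of indecomposability of $\bR_\alpha^{E_0}$}

Say that a tableau \emph{occurs} in a vector if its coefficient there is
nonzero.

\begin{lemma}\label{lem:contains}
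Every nonzero submodule $N$ of $\bR_\alpha^{E_0}$ contains $\Tbar$.
\end{lemma}

\begin{proof}
Among all tableaux that occur in vectors of $N$, choose $T$ with $d(T)$
minimal, and let $T$ occur in $v\in N$. We claim that $T=\Tbar$.

If not, then some entry $i+1$ of $T$ lies in a lower row than $i$. Let $i$
occupy $(c,r)$ and $i+1$ occupy $(c',r')$, with $r'<r$. If $c'\le c$, then
$(c',r)$ is a cell, and since $T\in E_0$ we obtain the absurdity
\[i+1=T(c',r')<T(c',r)\le T(c,r)=i.\]
So $c'>c$, whence $\pi_i(T)=s_i(T)$ and $d(s_i(T))<d(T)$. By minimality,
$s_i(T)$ occurs in neither $v$ nor $\pi_i(v)$. But $T$ and $s_i(T)$ are the
only tableaux that $\pi_i$ sends to $s_i(T)$. Therefore the coefficient of
$s_i(T)$ in $\pi_i(v)$ equals the coefficient of $T$ in $v$, which is nonzero.
This contradiction proves the claim.

By Lemma~\ref{lem:projection}, $e(v)\in N$ is a nonzero multiple of $\Tbar$.
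\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha$ is not simple, then both summands in \eqref{eq:sum} are nonzero by
Proposition~\ref{prop:simple}. If $\alpha$ is simple, then
$\bR_\alpha=\bR_\alpha^{E_0}$ by the same proposition. By
Lemma~\ref{lem:contains}, any two nonzero submodules of $\bR_\alpha^{E_0}$ have
$\Tbar$ in common, so $\bR_\alpha^{E_0}$ is indecomposable.
\end{proof}

The same two lemmas determine the endomorphisms.

\begin{corollary}
For every composition $\alpha$, the module $\bR_\alpha^{E_0}$ is
indecomposable, its socle is $\C\Tbar$, and all of its endomorphisms are
scalar.
\end{corollary}

\begin{proof}
Each $\pi_i$ sends $\Tbar$ to $\Tbar$ or $0$, so $\C\Tbar$ is a submodule, and
the first two assertions follow from Lemma~\ref{lem:contains}. An endomorphism
$f$ commutes with $e$, so $f(\Tbar)=e(f(\Tbar))=\lambda\Tbar$ for some
$\lambda\in\C$. Put $g=f-\lambda\,\mathrm{id}$. For every $v$ we have
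$e(v)\in\C\Tbar$, and thus $e(g(v))=g(e(v))=0$. The image of $g$ is therefore a
submodule that does not contain $\Tbar$, and it is zero by
Lemma~\ref{lem:contains}.
\end{proof}

\end{document}
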